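\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pint}[2]{\langle #1,#2\rangle}
\newcommand{\Proj}{\operatorname{Proj}}

\title{Finiteness of Stretched Weight Multiplicities for Simple Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

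\begin{abstract}
We solve the finiteness problem for stretched weight multiplicities in all Lie types.
Fix $k\geq 1$, and consider the functions $t\mapsto \dim V(t\lambda)_{t\mu}$ whose value at $t=1$ is $k$.
We prove that all the simple Lie algebras not of type $B$, taken together, produce only finitely many such functions, and even finitely many of the underlying graded algebras.
This extends a recent theorem of Garber, Pak and Slonim on stretched Kostka polynomials.
In type $B$ finiteness fails for every $k$, and we show that finitely many one-parameter families account for the failure.
The main step is a bound, linear in $k$, for the rank of a primitive pair of weights.
It also shows that, away from these families, the largest degree in the classical types is $k^2/2+O(k)$, whereas in type $A$ it is $k-1$.
\end{abstract}

\maketitle

\section{Introduction}

The formulas of Weyl, Freudenthal and Kostant give the dimension $K_{\lambda,\mu}$ of the $\mu$-weight space in an irreducible representation $V(\lambda)$. They say less about how this number changes when both weights are dilated. This behaviour is recorded by the \emph{stretching function}
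\[
P_{\lambda,\mu}(t)=K_{t\lambda,t\mu},\qquad t=0,1,2,\dots,
\]
which for large $t$ is a quasi-polynomial.

In type $A$ these functions are the stretched Kostka polynomials. King, Tollu and Toumazet \cite{KTT} studied them together with their Littlewood--Richardson counterparts, and observed that a small value at $t=1$ seems to leave very few possibilities for the whole polynomial. For Littlewood--Richardson coefficients, the value $1$ forces the constant polynomial \cite{KTW}, and the value $2$ forces $t+1$ \cite{Ike}. Recently, Garber, Pak and Slonim \cite{GPS} proved that every value $k$ allows only finitely many stretched Kostka polynomials.

Less is known in the other types. Berenstein and Zelevinsky \cite{BZ} classified the pairs with $K_{\lambda,\mu}=1$, and De Loera and McAllister \cite{DLM} investigated stretching for the orthogonal and symplectic algebras. The degree of $P_{\lambda,\mu}$ was computed by McAllister \cite{McA} in type $A$, and beyond type $A$ by Gao and Gao \cite{GG} and by Besson, Jeralds and Kiers. To our knowledge, the finiteness problem has not been solved outside type $A$. In this paper we solve it for all simple Lie algebras.

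\subsection{Stretching functions}

Let $\g$ be a complex simple Lie algebra, let $\lambda$ be a dominant weight, and let $\mu$ be a weight of $V(\lambda)$. By Weyl group symmetry we may take $\mu$ dominant, and we then call $(\lambda,\mu)$ a \emph{pair}. Its \emph{value} is $K_{\lambda,\mu}$. The function $P_{\lambda,\mu}$ is the Hilbert function of the graded algebra
\[
R(\lambda,\mu)=\bigoplus_{t\geq 0}\bigl(V(t\lambda)_{t\mu}\bigr)^*,
\]
whose multiplication is the Cartan product. Our first main result is the following.

\begin{introtheorem}\label{Teo A}
Fix $k\geq 1$. Let $\g$ range over all simple Lie algebras not of type $B$, and let $(\lambda,\mu)$ range over the pairs of value $k$. Then the graded algebras $R(\lambda,\mu)$ fall into finitely many isomorphism classes. In particular, only finitely many functions $P_{\lambda,\mu}$ occur.
\end{introtheorem}

Type $B$ is a true exception. For partitions $\lambda$ and $\mu$ with at most $n$ parts, write $R_n(\lambda,\mu)$ for the algebra of type $B_n$ obtained by padding both with zeros. We write $S\,\#\,S'=\bigoplus_t S_t\otimes S'_t$ for the Segre product of two graded algebras.

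\begin{introtheorem}\label{Teo B}
Fix $k\geq 1$, and consider the pairs of value $k$ for the Lie algebras of type $B$.
\begin{enumerate}[(a)]
\item The degrees of their stretching functions are unbounded.
\item The pairs for which the coefficient of the short simple root in $\lambda-\mu$ is different from $1$ give finitely many algebras $R(\lambda,\mu)$, up to isomorphism.
\item There are finitely many triples $(S,\lambda_0,\mu_0)$, formed by a graded algebra and two partitions with $|\lambda_0|=|\mu_0|+1$, with the following property. Apart from finitely many isomorphism classes, every $R(\lambda,\mu)$ is isomorphic to $S\,\#\,R_n(\lambda_0,\mu_0)$ for one of these triples and some $n$.
\end{enumerate}
\end{introtheorem}

We also determine how large the degree can be in terms of the value.

\begin{introtheorem}\label{Teo C}
Let $(\lambda,\mu)$ be a pair of value $k$ for a classical Lie algebra. In type $B$, assume that the coefficient of the short simple root in $\lambda-\mu$ is different from $1$. Then
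\[
\deg P_{\lambda,\mu}\leq \frac{k^2+9k+4}{2}.
\]
For every $k\geq 2$ there is a pair of type $C_k$ and value $k$ with $\deg P_{\lambda,\mu}=(k^2+k-2)/2$.
\end{introtheorem}

In type $A$ the largest degree is only $k-1$. This is a direct consequence of a theorem of Howard \cite{How}, recalled in Section~\ref{sec: type A}.

\subsection{Primitive pairs}

Following \cite{BZ}, we call a pair \emph{primitive} if every simple root occurs in $\lambda-\mu$ with a positive coefficient. Every algebra $R(\lambda,\mu)$ is a Segre product of algebras of primitive pairs, so these are the pairs that have to be understood.

For one fixed Lie algebra, finiteness follows from a Noetherian argument (Proposition~\ref{prop: noether}). The difficulty is that the rank is not fixed. One would like to bound the degree by counting the elements of degree one in $R(\lambda,\mu)$, as one can in type $A$. Theorem~\ref{Teo C} shows that this cannot work in general, since $R(\lambda,\mu)$ may have only $k$ independent elements of degree one and Krull dimension about $k^2/2$. We bound the rank instead.

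\begin{introtheorem}\label{Teo D}
Let $(\lambda,\mu)$ be a primitive pair of value $k$ for a classical Lie algebra of rank $r$. Then $r\leq k+2$, except possibly in the following two cases:
\begin{enumerate}[(a)]
\item the type is $A_r$, and $\lambda$ is a multiple of $\varpi_1$ or of $\varpi_r$;
\item the type is $B_r$, and the short simple root has coefficient $1$ in $\lambda-\mu$.
\end{enumerate}
\end{introtheorem}

The bound cannot be lowered by more than one: the pair $(\varpi_2,0)$ of type $C_r$ is primitive of value $r-1$. In case (a) the stretching function is constant. The pairs in case (b) are called \emph{thin}, and they are the source of the families in Theorem~\ref{Teo B}.

To prove Theorem~\ref{Teo D} in types $B$, $C$ and $D$, we restrict $V(\lambda)$ to $\mathfrak{gl}_r$ and look for a constituent $V_{\mathfrak{gl}_r}(\nu)$ such that $(\nu,\mu)$ is again primitive. Howard's theorem then gives a lower bound for $k$. This bound is useless when almost all the coordinates of $\nu$ are equal. The key point is that, if $\nu$ is chosen maximal, every long block of equal coordinates of $\nu$ forces a long block in $\lambda$. This leaves only two shapes for $\lambda$, which we treat directly.

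\subsection{An illustrative example}

Take $\g$ of type $C_6$, and in the usual coordinates let
\[
\lambda=(3,2,2,1,0,0),\qquad \mu=(2,1,1,1,1,0).
\]
The differences of the partial sums are $1,2,3,3,2,2$, so the pair is primitive. The proof of Theorem~\ref{Teo D} goes through the following steps.
\begin{itemize}
\item We add to $\mu$ the highest root $\epsilon_1-\epsilon_6$ of $\mathfrak{gl}_6$. The result $(3,1,1,1,1,-1)$ is still a weight of $V(\lambda)$.
\item We keep adding positive roots of $\mathfrak{gl}_6$ for as long as we stay among the weights of $V(\lambda)$. One possible endpoint is $\nu=(3,2,2,0,0,-1)$, and so $V(\lambda)$ contains $V_{\mathfrak{gl}_6}(\nu)$.
\item Of the $15$ pairs of coordinates of $\nu$, exactly $13$ are unequal. The stretching polynomial of the type $A_5$ pair $(\nu,\mu)$ therefore has degree $13-5=8$, and Howard's theorem gives $K_{\lambda,\mu}\geq 9$.
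\end{itemize}

Now take $\g$ of type $B_n$, with $\lambda=(2,1,0,\dots,0)$ and $\mu=(1,1,0,\dots,0)$. This pair is thin. For $n\geq 3$ the first step already fails, because $\mu+\epsilon_1-\epsilon_n$ is not a weight of $V(\lambda)$. The value is $2$ for every $n$, but
\[
P_{\lambda,\mu}(2)=4n-4\qquad\text{and}\qquad \deg P_{\lambda,\mu}=3n-4
\]
for $n\geq4$; see Example~\ref{ex: family}. This is one of the families in Theorem~\ref{Teo B}.

\subsection{Torus quotients of flag varieties}

Our results can be read geometrically. Let $G$ be the simply connected group of $\g$, let $T$ be a maximal torus, and let $G/P_\lambda\subset\mathbb{P}(V(\lambda))$ be the closed orbit. Then $\Proj R(\lambda,\mu)$ is the GIT quotient of $G/P_\lambda$ by $T$, with the linearization twisted by $\mu$. Theorem~\ref{Teo A} says that, outside type $B$, there are only finitely many of these polarized quotients with a given positive number of sections in degree one. Theorem~\ref{Teo C} estimates their largest dimension.

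We stress that our argument does not produce the finite lists explicitly. It also does not address the analogous question for Littlewood--Richardson coefficients, which is asked in \cite[\S8.2]{GPS}.

\subsection{Organization of the paper}

In Section~\ref{sec: prelim} we fix the notation, reduce to primitive pairs, and treat type $A$. Section~\ref{sec: towards} develops the tools for the rank bound. Section~\ref{sec: rank} contains the proofs of Theorems~\ref{Teo D} and~\ref{Teo C}. In Section~\ref{sec: thin} we study thin pairs. Finally, in Section~\ref{sec: finiteness} we prove Theorems~\ref{Teo A} and~\ref{Teo B}.

\section{Preliminaries}\label{sec: prelim}

\subsection{Weight multiplicities}

Let $\g$ have rank $r$, simple roots $\alpha_1,\dots,\alpha_r$, fundamental weights $\varpi_1,\dots,\varpi_r$, Weyl group $W$ and root lattice $Q$. We number the simple roots as in Bourbaki. We write $\gamma\leq\gamma'$ if $\gamma'-\gamma$ is a sum of simple roots, and $\gamma^+$ for the dominant $W$-conjugate of $\gamma$. We use three standard facts.
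\begin{enumerate}[(F1)]
\item An integral weight $\gamma$ is a weight of $V(\lambda)$ if and only if $\gamma^+\leq\lambda$.
\item As a $U(\mathfrak n^-)$-module, $V(\lambda)$ is the quotient of $U(\mathfrak n^-)$ by the left ideal generated by the elements $f_i^{\pint{\lambda}{\alpha_i^\vee}+1}$.
\item If $\mu$ is dominant and $\mu\leq\gamma$, then $K_{\lambda,\mu}\geq K_{\lambda,\gamma}$.
\end{enumerate}
For (F1) and (F2) see \cite[\S21]{Hum}. For (F3), note that $\mu\leq\gamma^+$. These two weights are joined by a chain of dominant weights whose consecutive differences are positive roots \cite{Ste}, and $\mathfrak{sl}_2$-theory gives the inequality at each step.

\begin{lemma}\label{lem: path}
Consider a path with $n\geq2$ nodes in the Dynkin diagram, and let $\beta$ be the sum of its simple roots. Suppose that $\pint{\lambda}{\alpha_i^\vee}>0$ at both ends of the path. Then $K_{\lambda,\lambda-\beta}\geq n$, with equality if $\pint{\lambda}{\alpha_i^\vee}=0$ at all the interior nodes.
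\end{lemma}

\begin{proof}
In degree $\beta$ every generator $f_i$ of the path occurs exactly once, so the only Serre relations that matter are the commutations. This component of $U(\mathfrak n^-)$ therefore has a basis indexed by the orientations of the path, where each edge points away from the generator that stands further to the right. The left ideal in (F2) is spanned in this degree by the orientations having a source $i$ with $\pint{\lambda}{\alpha_i^\vee}=0$. An orientation without interior sources is determined by its unique sink, so there are exactly $n$ of them.
\end{proof}

\subsection{The algebras $R(\lambda,\mu)$}

Let $A=\bigoplus_\lambda V(\lambda)^*$ with the Cartan product. This is the coordinate ring of $G/U$, so it is a finitely generated domain. We grade it by $A_{(\lambda,\mu)}=(V(\lambda)_\mu)^*$, where $\mu$ need not be dominant. Then $R(\lambda,\mu)=\bigoplus_t A_{(t\lambda,t\mu)}$. For a pair, this is a finitely generated domain with a nonzero element of degree one. Hence $P_{\lambda,\mu}$ is nondecreasing, and its degree is $\dim\Proj R(\lambda,\mu)$.

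\begin{lemma}\label{lem: transfer}
Suppose that $\lambda'-\lambda$ is dominant and that $\mu'-\mu$ is a weight of $V(\lambda'-\lambda)$. If $P_{\lambda,\mu}=P_{\lambda',\mu'}$, then $R(\lambda,\mu)\cong R(\lambda',\mu')$.
\end{lemma}

\begin{proof}
Choose $0\neq f\in A_{(\lambda'-\lambda,\mu'-\mu)}$. Multiplying the elements of degree $t$ by $f^t$ gives an injective homomorphism of graded algebras. It is onto by a dimension count.
\end{proof}

Let $(\lambda,\mu)$ be a pair, and let $I$ be the set of simple roots occurring in $\lambda-\mu$. Each connected component of $I$ is the Dynkin diagram of a simple Lie algebra, and $(\lambda,\mu)$ restricts to a primitive pair for that algebra. We call these the \emph{factors} of $(\lambda,\mu)$.

\begin{lemma}\label{lem: factors}
The algebra $R(\lambda,\mu)$ is the Segre product of the algebras of its factors. In particular, values multiply and degrees add. At most one factor is not of type $A$.
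\end{lemma}

\begin{proof}
The weight space $V(t\lambda)_{t\mu}$ lies in the submodule generated by the highest weight vector under the Levi subalgebra of $I$. This submodule is the tensor product of the simple modules attached to the components of $I$. These identifications are compatible with the embeddings $V((s+t)\lambda)\to V(s\lambda)\otimes V(t\lambda)$, which are dual to the product. The last assertion holds because a connected Dynkin diagram of finite type contains at most one branch node or multiple edge.
\end{proof}

The following formula is known, as recalled in the introduction. We include a short proof.

\begin{lemma}\label{lem: degree}
If $(\lambda,\mu)$ is primitive, then $\deg P_{\lambda,\mu}=\#\{\alpha>0\mid\pint{\lambda}{\alpha^\vee}>0\}-r$.
\end{lemma}

\begin{proof}
A general point of $G/P_\lambda\subset\mathbb P(V(\lambda))$ has a nonzero component in every extremal weight space. The convex hull of its weights is therefore the convex hull of $W\lambda$. This polytope is defined by the inequalities $\pint{w\gamma}{\varpi_i^\vee}\leq\pint{\lambda}{\varpi_i^\vee}$. By primitivity, $\mu$ satisfies all of them strictly. By the Hilbert--Mumford criterion a general point is stable, so the quotient has dimension $\dim G/P_\lambda-r$.
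\end{proof}

\subsection{Type $A$}\label{sec: type A}

We write weights of $\mathfrak{sl}_N$ as vectors with $N$ coordinates.

\begin{theorem}[Howard \cite{How}]\label{teo: Howard}
Let $(\lambda,\mu)$ be a pair for $\mathfrak{sl}_N$. At every semistable point of $G/P_\lambda$, some element of degree one of $R(\lambda,\mu)$ is nonzero.
\end{theorem}

Thus the elements of degree one define a finite morphism $\Proj R(\lambda,\mu)\to\mathbb P^{k-1}$, where $k$ is the value. Consequently
\begin{equation}\label{eq: Howard}
\deg P_{\lambda,\mu}\leq k-1 .
\end{equation}
Equality holds for the zero weight of the adjoint representation of $\mathfrak{sl}_{k+1}$. If the degree is zero, then $R(\lambda,\mu)$ is a graded domain of Krull dimension one with a nonzero element of degree one, so it is a polynomial ring $\CC[z]$.

\begin{corollary}\label{coro: type A}
Let $(\nu,\mu)$ be a primitive pair for $\mathfrak{sl}_N$, and let $s\geq1$. If no $N-s+1$ coordinates of $\nu$ are equal, then
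\[
K_{\nu,\mu}\geq s(N-s)-N+2 .
\]
In particular, $K_{\nu,\mu}\geq N-2$ for $s=2$, and $K_{\nu,\mu}\geq 2N-7$ for $s=3$.
\end{corollary}

\begin{proof}
Let $e$ be the number of pairs $i<j$ with $\nu_i\neq\nu_j$. By Lemma~\ref{lem: degree} and \eqref{eq: Howard} we have $K_{\nu,\mu}\geq e-N+2$. Let $n\leq N-s$ be the largest number of equal coordinates of $\nu$. If $n\geq N/2$, then $e\geq n(N-n)\geq s(N-s)$. Otherwise each coordinate differs from more than $N/2$ others, and $e\geq N^2/4\geq s(N-s)$.
\end{proof}

\section{Towards the rank bound}\label{sec: towards}

In this section $\g$ is of type $B_r$, $C_r$ or $D_r$, with $r\geq4$. Our goal is to find large $\mathfrak{gl}_r$-constituents of $V(\lambda)$.

\subsection{Weights in coordinates}

We use the standard coordinates, in which the positive roots of $\mathfrak{gl}_r$ are the vectors $\epsilon_i-\epsilon_j$ with $i<j$. The coordinates of $\lambda$ and of all the weights of $V(\lambda)$ lie either all in $\ZZ$ or all in $\frac12+\ZZ$.

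For a vector $\gamma$, let $\gamma^*_1\geq\dots\geq\gamma^*_r$ be the absolute values of its coordinates. Set
\[
S_j(\gamma)=\gamma^*_1+\dots+\gamma^*_j,\qquad \sigma_j(\gamma)=S_j(\lambda)-S_j(\gamma),\qquad\sigma_0(\gamma)=0 .
\]
In type $D$ we also set
\[
T_\pm(\gamma)=\max\{\eta\cdot\gamma\mid\eta\in\{1,-1\}^r,\ \eta_1\cdots\eta_r=\pm1\}.
\]
For dominant $\gamma$ this equals $\gamma_1+\dots+\gamma_{r-1}\pm\gamma_r$. In general, the two numbers $T_\pm(\gamma)$ are $S_r(\gamma)$ and $S_r(\gamma)-2\gamma_r^*$ in some order. Their maximum is $S_r(\gamma)$ and their average is $S_{r-1}(\gamma)$. So (F1) says that $\gamma\in\lambda+Q$ is a weight of $V(\lambda)$ if and only if
\begin{equation}\label{eq: criterion}
\sigma_j(\gamma)\geq0\ \text{ for all $j$},\qquad\text{and, in type $D$,}\qquad T_\pm(\gamma)\leq T_\pm(\lambda).
\end{equation}
The numbers $\sigma_j(\gamma)$ are integers.

Now let $(\lambda,\mu)$ be primitive and not thin, and write $\lambda-\mu=\sum c_j\alpha_j$.
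\begin{itemize}
\item In type $B$ we have $c_j=\sigma_j(\mu)$ for all $j$.
\item In type $C$ we have $c_j=\sigma_j(\mu)$ for $j<r$, and $2c_r=\sigma_r(\mu)$.
\item In type $D$ we have $c_j=\sigma_j(\mu)$ for $j\leq r-2$, and the two numbers $T_\pm(\lambda)-T_\pm(\mu)$ are $2c_r$ and $2c_{r-1}$.
\end{itemize}
In all cases we obtain
\begin{equation}\label{eq: slack}
\sigma_j(\mu)\geq1\ \text{ for $1\leq j\leq r$},\qquad\sigma_r(\mu)\geq2,\qquad\text{and, in type $D$,}\quad T_\pm(\lambda)-T_\pm(\mu)\geq2 .
\end{equation}

\subsection{Maximal weights}

\begin{definition}
A weight $\nu$ of $V(\lambda)$ is \emph{maximal} if $\nu+\epsilon_i-\epsilon_j$ is not a weight of $V(\lambda)$ for any $i<j$.
\end{definition}

Let $\theta=\epsilon_1-\epsilon_r$ be the highest root of $\mathfrak{gl}_r$.

\begin{lemma}\label{lem: constituent}
Let $\gamma$ have weakly decreasing coordinates, and suppose that $\gamma+\theta$ is a weight of $V(\lambda)$. Then there is a maximal weight $\nu$, with the same coordinate sum as $\gamma$, such that $(\nu,\gamma)$ is a primitive pair for $\mathfrak{sl}_r$. Its value is at most $K_{\lambda,\gamma}$.
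\end{lemma}

\begin{proof}
Starting from $\gamma+\theta$, add positive roots of $\mathfrak{gl}_r$ until a maximal weight $\nu$ is reached. Every vector of weight $\nu$ is a highest weight vector for $\mathfrak{gl}_r$. Hence $\nu$ is weakly decreasing and $V_{\mathfrak{gl}_r}(\nu)\subset V(\lambda)$. The pair $(\nu,\gamma)$ is primitive because $\theta$ is the sum of all the simple roots of $\mathfrak{gl}_r$.
\end{proof}

\begin{lemma}\label{lem: first step}
Let $(\lambda,\mu)$ be primitive and not thin, with $\mu_r\geq0$. Then $\mu+\theta$ is a weight of $V(\lambda)$.
\end{lemma}

\begin{proof}
We check \eqref{eq: criterion}. Adding $\theta$ increases $T_\pm$ by at most $2$, which is allowed by \eqref{eq: slack}.

If $\mu_r>0$, then $|\mu_r-1|\leq\mu_r$, so every $S_j$ increases by at most $1$. This is again allowed by \eqref{eq: slack}.

Suppose that $\mu_r=0$, so that all the coordinates are integers. Then $S_j$ increases by at most $1$ unless $j\geq2$ and $\mu_j=0$, in which case it increases by at most $2$. For such $j$ we have $\sigma_j(\mu)=\sigma_{j-1}(\mu)+\lambda^*_j$. This is at least $2$ if $\lambda^*_j\geq1$. If $\lambda_j^*=0$, then $\sigma_j(\mu)=\sigma_r(\mu)\geq2$.
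\end{proof}

The next lemma shows that the blocks of a maximal weight come from blocks of $\lambda$.

\begin{lemma}\label{lem: block}
Let $\nu$ be a maximal weight of $V(\lambda)$ with $n\geq3$ coordinates equal to $b$.
\begin{enumerate}[(a)]
\item If $b\neq0$, then at least $n$ coordinates of $\lambda$ have absolute value $|b|$.
\item If $b=0$, then at least $n-1$ coordinates of $\lambda$ are zero, and $\sigma_r(\nu)\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $l=|b|$ and $\sigma_j=\sigma_j(\nu)$. Let $u+1,\dots,v$ be all the positions $i$ with $\nu_i^*=l$, so that $v-u\geq n$. We have
\begin{equation}\label{eq: increments}
\sigma_i-\sigma_{i-1}=\lambda_i^*-l\qquad\text{for }u<i\leq v .
\end{equation}
Let $\alpha=\epsilon_i-\epsilon_j$, where $i<j$ and $\nu_i=\nu_j=b$. By maximality, $\nu+\alpha$ violates \eqref{eq: criterion}. We split the proof into four cases. In the first three we assume that $\sigma_j(\nu+\alpha)<0$ for some $j$.

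\medskip
\noindent\textbf{Case 1.} $l\geq1$.
Passing from $\nu$ to $\nu+\alpha$ replaces $\nu^*_{u+1}$ by $l+1$ and $\nu^*_v$ by $l-1$, and the resulting sequence is still weakly decreasing. So $S_j$ increases by $1$ for $u<j<v$ and is unchanged otherwise. Hence $\sigma_j=0$ for some $u<j<v$. By \eqref{eq: increments}, the sequence $\sigma_u,\dots,\sigma_v$ is concave. It is nonnegative and vanishes at an interior position, so it vanishes identically. Therefore $\lambda^*_i=l$ for $u<i\leq v$.

\medskip
\noindent\textbf{Case 2.} $l=\frac12$.
Here $v=r$, and passing to $\nu+\alpha$ replaces $\nu^*_{u+1}$ by $\frac32$. Hence $\sigma_j=0$ for some $j>u$. The increments in \eqref{eq: increments} are nonnegative, so $\lambda^*_{u+1}=\frac12$. It follows that $\lambda_i^*=\frac12$ for all $i>u$.

\medskip
\noindent\textbf{Case 3.} $l=0$.
Again $v=r$. Passing to $\nu+\alpha$ increases $S_{u+1}$ by $1$, and it increases $S_j$ by $2$ for $j\geq u+2$. So either $\sigma_{u+1}=0$, or $\sigma_j\leq1$ for some $j\geq u+2$. Since $\sigma_j=\sigma_u+\lambda^*_{u+1}+\dots+\lambda_j^*$, both alternatives give $\lambda^*_{u+2}=0$ and $\sigma_r\leq1$.

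\medskip
\noindent\textbf{Case 4.} The type is $D$, and $\eta\cdot(\nu+\alpha)>T_e(\lambda)$ for a sign vector $\eta$ with product $e$.
The number $T_e(\lambda)-\eta\cdot\nu$ is nonnegative. It is an even integer, because it has the form $\eta\cdot\beta$ with $\beta\in Q$. Therefore $\eta\cdot\nu=T_e(\lambda)$ and $\eta\cdot\alpha=2$. In particular, $\eta$ has opposite signs at two coordinates equal to $b$. This gives
\[
S_r(\nu)-2l\ \geq\ \eta\cdot\nu\ =\ T_e(\lambda)\ \geq\ T_e(\nu)\ \geq\ S_r(\nu)-2\nu_r^* .
\]
Hence $l=\nu^*_r$ and $v=r$. We now get
\[
S_{r-1}(\nu)-l\ \geq\ T_e(\lambda)\ \geq\ S_{r-1}(\lambda)-\lambda_r^* .
\]
With $x=\lambda^*_r-l$, this says that $0\leq\sigma_{r-1}\leq x$. On the other hand, \eqref{eq: increments} gives $\sigma_{r-1}\geq(n-1)x$. Since $n\geq3$, we conclude that $x=0$ and $\sigma_{r-1}=0$. By \eqref{eq: increments} again, $\lambda_i^*=l$ for all $i>u$, and $\sigma_r=0$. This gives the conclusion of (a) or of (b), according to the value of $b$.
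\end{proof}

\section{The rank bound}\label{sec: rank}

\subsection{Proof of the rank bound}

\begin{proposition}\label{prop: rank}
Let $(\lambda,\mu)$ be a primitive pair of type $B_r$, $C_r$ or $D_r$ which is not thin. Then $K_{\lambda,\mu}\geq r-2$.
\end{proposition}

\begin{proof}
We may assume that $r\geq4$. In type $D$ we apply the diagram automorphism, if necessary, so that $\mu_r\geq0$.

We begin with an observation. Let $\gamma\in W\mu$, and let $\nu$ be a maximal weight with the same coordinate sum as $\gamma$ and with $r-1$ coordinates equal to $b$. Then $b\neq0$. Indeed, if $b=0$, then
\[
S_r(\nu)=|\gamma_1+\dots+\gamma_r|\leq S_r(\mu),
\]
so $\sigma_r(\nu)\geq2$ by \eqref{eq: slack}, contrary to Lemma~\ref{lem: block}(b). By Lemma~\ref{lem: block}(a), it follows that $r-1$ coordinates of $\lambda$ have absolute value $|b|>0$.

By Lemma~\ref{lem: first step}, we can apply Lemma~\ref{lem: constituent} to $\gamma=\mu$. If the resulting weight $\nu$ does not have $r-1$ equal coordinates, then Corollary~\ref{coro: type A} gives $K_{\lambda,\mu}\geq r-2$. Otherwise, by the observation, $r-1$ coordinates of $\lambda$ have the same absolute value $l>0$. There are two possibilities.

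\medskip
\noindent\textbf{Case A.} $\lambda^*=(a,l,\dots,l)$ with $a>l$.
Then $\pint{\lambda}{\alpha_1^\vee}>0$. Moreover $\pint{\lambda}{\alpha_i^\vee}>0$ for $i=r$, or, in type $D$, for one $i\in\{r-1,r\}$. The path from $1$ to $i$ has at least $r-1$ nodes. If $\beta$ is the sum of its simple roots, then $\mu\leq\lambda-\beta$ by primitivity. By (F3) and Lemma~\ref{lem: path} we obtain $K_{\lambda,\mu}\geq r-1$.

\medskip
\noindent\textbf{Case B.} $\lambda^*=(l,\dots,l,y)$ with $y\leq l$.
In this case we replace $\mu$ by its $W$-conjugate
\[
\gamma=(\mu_1,\dots,\mu_{r-2},-\mu_r,-\mu_{r-1}),
\]
which is weakly decreasing. Since $\mu_1\leq l-1$, all the coordinates of $\gamma+\theta$ have absolute value at most $l$. Thus $\sigma_j(\gamma+\theta)\geq0$ for $j<r$. Adding $\theta$ increases $S_r$ and $T_\pm$ by at most $2$. By \eqref{eq: criterion} and \eqref{eq: slack}, $\gamma+\theta$ is a weight of $V(\lambda)$.

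Let $\nu$ be given by Lemma~\ref{lem: constituent} for $\gamma$. Suppose that $r-1$ coordinates of $\nu$ are equal to $b$. By the observation, $r-1$ coordinates of $\lambda$ have absolute value $|b|$, and this forces $|b|=l$. The remaining coordinate of $\nu$ has absolute value at most $l$. Hence the coordinate sum of $\nu$ has absolute value at least $(r-2)l$. However, this sum equals
\[
\mu_1+\dots+\mu_{r-2}-\mu_{r-1}-\mu_r,
\]
which lies between $0$ and $(r-2)(l-1)$. This is a contradiction. So Corollary~\ref{coro: type A} applies, and $K_{\lambda,\mu}=K_{\lambda,\gamma}\geq r-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Teo D}]
In types $B$, $C$ and $D$ this is Proposition~\ref{prop: rank}. In type $A_r$, if $\lambda$ is not a multiple of $\varpi_1$ or $\varpi_r$, then no $r$ of its $r+1$ coordinates are equal. Corollary~\ref{coro: type A} gives $k\geq r-1$.
\end{proof}

\subsection{The degree}

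\begin{proof}[Proof of Theorem~\ref{Teo C}]
Put $F(k)=(k^2+9k+4)/2$. We first treat a primitive pair of type $B_r$, $C_r$ or $D_r$ which is not thin. Let $k$ be its value and $d$ its degree. There are at most $r^2$ positive roots, so $d\leq r(r-1)$ by Lemma~\ref{lem: degree}. We also know that $r\leq k+2$.

If $r\leq3$, then $d\leq6\leq F(1)$. If $r=4$, then $k\geq2$ and $d\leq12\leq F(2)$. Assume from now on that $r\geq5$, so that $k\geq3$.

Suppose that $r-3$ coordinates of $\lambda$ have the same absolute value. Then at least $\binom{r-3}{2}$ positive roots are orthogonal to $\lambda$, and
\[
d\leq r(r-1)-\binom{r-3}{2}=\frac{r^2+5r-12}{2}\leq\frac{k^2+9k+2}{2}.
\]
Otherwise, by Lemma~\ref{lem: block}, no maximal weight has $r-2$ equal coordinates. As before we may assume that $\mu_r\geq0$. Lemmas~\ref{lem: first step} and~\ref{lem: constituent}, together with Corollary~\ref{coro: type A} for $s=3$, give $k\geq2r-7$. Therefore $d\leq(k+7)(k+5)/4$, which is at most $F(k)$ for $k\geq3$.

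Now let $(\lambda,\mu)$ be any pair as in the statement. None of its factors is thin. By Lemma~\ref{lem: factors} and \eqref{eq: Howard}, the factors of type $A$ together have a value $k'$ and degree at most $k'-1$. If there is no other factor, then $k'=k$ and we are done. Otherwise the remaining factor has a value $k''$ with $k'k''=k$, and the total degree is at most
\[
F(k'')+k'-1\leq F(k''+k'-1)\leq F(k).
\]

Finally, in type $C_k$ take $\lambda=\varpi_1+\varpi_k=(2,1,\dots,1)$ and $\mu=(1,\dots,1,0)$. Then $\lambda-\mu$ is the sum of all the simple roots, so the pair is primitive. Its value is $k$ by Lemma~\ref{lem: path}. By Lemma~\ref{lem: degree}, its degree is $k^2-\binom{k-1}{2}-k=(k^2+k-2)/2$.
\end{proof}

\section{Thin pairs}\label{sec: thin}

Recall that a thin pair is a primitive pair of type $B_r$, with $r\geq2$, such that $\alpha_r$ has coefficient $1$ in $\lambda-\mu$. In coordinates, the last condition reads $|\lambda|=|\mu|+1$, where $|\cdot|$ is the coordinate sum.

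\subsection{The value of a thin pair}

\begin{lemma}\label{lem: thin value}
Let $\lambda$ and $\mu$ be partitions with at most $r$ parts and $|\lambda|=|\mu|+1$. Then the multiplicity $K_{\lambda,\mu}$ in type $B_r$ is the Kostka number of shape $\lambda$ and content $(\mu,1)$.
\end{lemma}

\begin{proof}
Let $e_{\pm1},\dots,e_{\pm r},e_0$ be a weight basis of $\CC^{2r+1}$. By Weyl's construction \cite[\S19.5]{FH}, $V(\lambda)$ consists of the traceless tensors in the Schur module $\mathbb S_\lambda(\CC^{2r+1})$. A basis tensor of degree $|\mu|+1$ and weight $\mu$ contains $e_i$ exactly $\mu_i$ times, $e_0$ exactly once, and no $e_{-i}$. All its contractions vanish. So $V(\lambda)_\mu$ is the whole weight space of $\mathbb S_\lambda(\CC^{2r+1})$ with this content.
\end{proof}

\begin{proposition}\label{prop: thin}
Let $(\lambda,\mu)$ be a thin pair of rank $r$ and value $k$. Then at least one of the following holds.
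\begin{enumerate}[(a)]
\item $r\leq k+1$.
\item $k=1$ and $R(\lambda,\mu)\cong R_r((1),\emptyset)$.
\item $\lambda$ and $\mu$ are partitions with at most $k+1$ nonzero parts.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $\lambda=(a)$ has one row. Then $V(t\lambda)$ is the space of harmonic polynomials of degree $ta$. A monomial of degree $ta$ and weight $t\mu$ is determined by the exponents $n_1,\dots,n_r,z$ of $e_{-1},\dots,e_{-r},e_0$, which are subject only to $2\sum n_i+z=t$. Subtracting the corresponding count in degree $ta-2$, we get
\[
P_{\lambda,\mu}(t)=\binom{\lfloor t/2\rfloor+r-1}{r-1}.
\]
This does not depend on $a$ or $\mu$. Since $\mu$ is a weight of $V((a-1))$, Lemma~\ref{lem: transfer} gives (b).

Next suppose that $\lambda$ is a partition with at least two rows, and let $q\geq1$ be the number of nonzero parts of $\mu$. By primitivity, $\lambda_1+\dots+\lambda_q\geq|\mu|+1=|\lambda|$. So $\lambda$ has at most $q$ nonzero parts, and $q\geq2$. By Lemma~\ref{lem: thin value}, $k$ is the value of the pair
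\[
\bigl((\lambda_1,\dots,\lambda_q,0),\ (\mu_1,\dots,\mu_q,1)\bigr)
\]
for $\mathfrak{sl}_{q+1}$, and this pair is primitive. Its first weight could have $q$ equal coordinates only if $\lambda=(a^q)$. But then $\mu_i\leq a-1$ for all $i$, and $|\lambda|-|\mu|\geq q\geq2$, which is false. Corollary~\ref{coro: type A} now gives $k\geq q-1$, and (c) holds.

Finally, suppose that the coordinates lie in $\frac12+\ZZ$. Then $\pint{\lambda}{\alpha_r^\vee}\geq1$, and $\alpha_r$ occurs only once in $\lambda-\mu$. By (F2), adding $\varpi_r=(\frac12,\dots,\frac12)$ to both weights does not change the value. The new pair is thin and consists of partitions with exactly $r$ nonzero parts. The previous paragraph gives $r\leq k+1$.
\end{proof}

\subsection{Padding with zeros}

We now make the dependence on the rank explicit. Fix $m\geq1$.

\begin{definition}
A \emph{pattern} is a chain $p=(\lambda^0\subset\lambda^1\subset\dots\subset\lambda^{2m})$ of partitions with at most $m$ parts, in which every step is a horizontal strip. Its \emph{base} is $\kappa(p)=\lambda^0$. Its \emph{degree} is $(\lambda,\mu)\in\ZZ^m\times\ZZ^m$, where
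\[
\lambda=\lambda^{2m}\qquad\text{and}\qquad\mu_i=|\lambda^{2i-1}/\lambda^{2i-2}|-|\lambda^{2i}/\lambda^{2i-1}| .
\]
\end{definition}

Patterns are the lattice points of a rational polyhedral cone, so they form a finitely generated monoid. Both the base and the degree are additive. For a pattern of degree $(\lambda,\mu)$ we have
\begin{equation}\label{eq: base}
|\lambda|-|\mu|=|\kappa(p)|+2\sum_{i=1}^m|\lambda^{2i}/\lambda^{2i-1}|\ \geq\ |\kappa(p)| .
\end{equation}
Let $z_n(\kappa)$ be the multiplicity of the zero weight in the module $V(\kappa)$ of type $B_n$. Every partition with at most $n$ parts lies in the root lattice, so $z_n(\kappa)\geq1$.

\begin{lemma}\label{lem: padding}
Let $\lambda$ be a partition with at most $m$ parts, let $\mu\in\ZZ^m$, and let $n\geq2m$. In type $B_n$ we have
\[
K_{\lambda,\mu}=\sum_{p}z_{n-m}(\kappa(p)),
\]
where $p$ runs over the patterns of degree $(\lambda,\mu)$.
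\end{lemma}

\begin{proof}
We use the universal orthogonal characters $o_\lambda$ of Littlewood and Koike--Terada \cite{KT}. They have the form $o_\lambda=\sum_\gamma a_\gamma s_{\lambda/\gamma}$, with integers $a_\gamma$ independent of $\lambda$. If $\lambda$ has at most $n$ parts, then $o_\lambda(x_1^{\pm1},\dots,x_n^{\pm1},1)$ is the character of $V(\lambda)$ in type $B_n$. The first property gives
\[
o_\lambda(X,Y)=\sum_{\kappa\subset\lambda}s_{\lambda/\kappa}(X)\,o_\kappa(Y)
\]
for any two sets of variables. Take $X=(x_1^{\pm1},\dots,x_m^{\pm1})$ and $Y=(x_{m+1}^{\pm1},\dots,x_n^{\pm1},1)$. Every $\kappa$ in the sum has at most $m\leq n-m$ parts, so $o_\kappa(Y)$ is an irreducible character of type $B_{n-m}$. The lemma follows by expanding $s_{\lambda/\kappa}(X)$ into tableaux and taking the coefficient of $x^\mu$.
\end{proof}

\begin{example}\label{ex: family}
Let $\lambda=(2,1)$, $\mu=(1,1)$, $m=2$ and $n\geq4$. The value is $2$ by Lemma~\ref{lem: thin value}, and the degree is $n^2-(n-2)^2-n=3n-4$ by Lemma~\ref{lem: degree}. There are eight patterns of degree $(2\lambda,2\mu)$: three with base $(2)$, one with base $(1,1)$, and four with empty base. Since $z_{n-2}((2))=z_{n-2}((1,1))=n-2$, we get $P_{\lambda,\mu}(2)=4(n-2)+4=4n-4$.
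\end{example}

\section{Finiteness}\label{sec: finiteness}

\subsection{A fixed Lie algebra}

Let $B=\bigoplus_{x\in\Lambda}B_x$ be a $\CC$-algebra graded by a lattice $\Lambda$. For $x\in\Lambda$ we write $B^{(x)}=\bigoplus_{t\geq0}B_{tx}$, graded by $t$. The proof of the next result is close in spirit to the proof by Sam and Snowden \cite{SS} of Stembridge's stability conjecture.

\begin{proposition}\label{prop: noether}
Let $B$ be a $\Lambda$-graded domain generated by nonzero homogeneous elements $f_1,\dots,f_g$. Let $x_1,x_2,\dots$ be an infinite sequence in $\Lambda$ with $1\leq\dim B_{x_n}\leq k$ for all $n$. Then there are indices $n<n'$ and a monomial $f$ in the generators, of degree $x_{n'}-x_n$, such that multiplication by $f^t$ is a bijection $B_{tx_n}\to B_{tx_{n'}}$ for every $t\geq0$. In particular, $B^{(x_n)}\cong B^{(x_{n'})}$.
\end{proposition}

\begin{proof}
For $a\in\ZZ_{\geq0}^g$ write $f^a=f_1^{a_1}\cdots f_g^{a_g}$. Choose a monomial $f^{a(n)}$ in each $B_{x_n}$. After passing to a subsequence, every coordinate of $a(n)$ is either constant or strictly increasing in $n$. Let $h$ be the product of the generators whose exponents increase. Put $b(n)=a(n)-a(1)$ and $C=B[h^{-1}]$. Then $C$ is a finitely generated $\Lambda$-graded domain.

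Define injective homomorphisms of graded algebras
\[
\iota_n\colon B^{(x_n)}\longrightarrow C^{(x_1)},\qquad \iota_n(y)=y/f^{\,t\,b(n)}\quad\text{for }y\in B_{tx_n}.
\]
Their images increase with $n$. Let $t\geq1$ and $c\in C_{tx_1}$. For large $n$ the monomial $f^{\,t\,b(n)}$ clears the denominator of $c$, so $c$ lies in the image of $\iota_n$.

Taking $t=1$, we see that $1\leq\dim C_{x_1}\leq k$. Multiplication by a nonzero element of $C_{x_1}$ embeds $C_0$ in $C_{x_1}$. So $C_0$ is a finite-dimensional domain over $\CC$, that is, $C_0=\CC$.

The algebra $C^{(x_1)}$ is the degree zero part of $C[z]$, where $z$ has degree $-x_1$. It is thus a ring of torus invariants, and it is finitely generated. Since $C_0=\CC$, it is generated by finitely many homogeneous elements with $t\geq1$. For large $n$ they all lie in the image of $\iota_n$, so $\iota_n$ is an isomorphism. For such $n$, the map $\iota_{n+1}^{-1}\iota_n$ has the required form, with $f=f^{\,b(n+1)-b(n)}$.
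\end{proof}

\begin{corollary}\label{coro: fixed}
For a fixed simple Lie algebra, the pairs of value at most $k$ give finitely many algebras $R(\lambda,\mu)$, up to isomorphism.
\end{corollary}

\begin{proof}
Otherwise there would be an infinite sequence of such pairs with pairwise non-isomorphic algebras. This contradicts Proposition~\ref{prop: noether} for $B=A$.
\end{proof}

\subsection{Families of thin pairs}

The same proposition, applied to patterns, treats all ranks at once.

\begin{proposition}\label{prop: families}
Fix $k$ and $m$. Let $\mathcal C$ be the set of pairs of partitions $(\lambda,\mu)$ with at most $m$ parts such that $|\lambda|=|\mu|+1$ and the Kostka number of shape $\lambda$ and content $(\mu,1)$ lies between $1$ and $k$. Then there is a finite subset $\mathcal C_0\subset\mathcal C$ with the following property. For each $(\lambda,\mu)\in\mathcal C$ there is $(\lambda_0,\mu_0)\in\mathcal C_0$ such that
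\[
R_n(\lambda,\mu)\cong R_n(\lambda_0,\mu_0)\qquad\text{for all }n\geq2m .
\]
\end{proposition}

\begin{proof}
Call two elements of $\mathcal C$ equivalent if their algebras $R_n$ are isomorphic for all $n\geq2m$. Suppose that there is an infinite sequence of pairwise inequivalent elements.

Let $B$ be the monoid algebra of the patterns, graded by degree, with finitely many patterns as generators. By Lemmas~\ref{lem: thin value} and~\ref{lem: padding}, we have $1\leq\dim B_x\leq k$ for $x\in\mathcal C$. Proposition~\ref{prop: noether} provides two terms $x=(\lambda,\mu)$ and $x'=(\lambda',\mu')$ of the sequence, and a pattern $p$ of degree $x'-x$. For every $t$, adding $tp$ is a bijection from the patterns of degree $tx$ to the patterns of degree $tx'$.

We have $|\lambda'-\lambda|-|\mu'-\mu|=1-1=0$. By \eqref{eq: base}, the base of $p$ is empty, so these bijections preserve bases. Lemma~\ref{lem: padding} then shows that $P_{\lambda,\mu}=P_{\lambda',\mu'}$ in type $B_n$ for every $n\geq2m$.

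The existence of $p$ also shows that $\lambda'-\lambda$ is a partition and, again by Lemma~\ref{lem: padding}, that $\mu'-\mu$ is a weight of $V(\lambda'-\lambda)$. By Lemma~\ref{lem: transfer}, $x$ and $x'$ are equivalent. This is a contradiction.
\end{proof}

\subsection{Proof of finiteness}

The following statement contains Theorem~\ref{Teo A} and Theorem~\ref{Teo B}(b).

\begin{theorem}\label{teo: main}
Fix $k\geq1$. Over all simple Lie algebras, the pairs of value at most $k$ with no thin factor of a Lie algebra of type $B$ give finitely many algebras $R(\lambda,\mu)$, up to isomorphism. That is, we only exclude the pairs for which $\g$ is of type $B$ and the factor containing the short simple root is thin.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem: factors}, $R(\lambda,\mu)$ is the Segre product of the algebras of its factors, and each factor has value at most $k$.

A factor of type $A$ and value $1$ has degree zero by \eqref{eq: Howard}. Its algebra is $\CC[z]$, which does not affect the Segre product, so we discard it. This removes all the factors in case (a) of Theorem~\ref{Teo D}, since there the weight multiplicities are $1$. At most $\log_2k$ factors of type $A$ remain, and there is at most one other factor.

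We claim that every remaining factor has rank at most $\max(k+2,8)$. This is clear if $\g$ is exceptional. If $\g$ is classical, a factor of rank at least $3$ can be of type $B$ only when $\g$ is of type $B$. In that case it is not thin by assumption. So the claim follows from Theorem~\ref{Teo D}.

Only finitely many simple Lie algebras have rank at most $\max(k+2,8)$. By Corollary~\ref{coro: fixed}, the algebras of the remaining factors belong to a finite list depending only on $k$. Their number is bounded, so there are finitely many Segre products.
\end{proof}

It remains to prove the two statements about the failure of finiteness in type $B$.

\begin{proof}[Proof of Theorem~\ref{Teo B}(a) and (c)]
For (a), let $n>k$, and take $\lambda=(2,1^{k-1})$ and $\mu=(1^k)$ in type $B_n$. All the differences of partial sums are equal to $1$, so this is a thin pair. By Lemma~\ref{lem: thin value}, its value is the number of standard tableaux of shape $(2,1^{k-1})$, which is $k$. The $2n-1$ roots $\epsilon_1$ and $\epsilon_1\pm\epsilon_j$, for $j\geq2$, pair positively with $\lambda$. By Lemma~\ref{lem: degree}, the degree is at least $n-1$.

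For (c), put $m=k+1$. By Theorem~\ref{teo: main}, we only need to consider the pairs with a thin factor, say of rank $n$. For these,
\[
R(\lambda,\mu)\cong S\,\#\,R',
\]
where $R'$ is the algebra of the thin factor and $S$ is the Segre product of the factors of type $A$. By the proof of Theorem~\ref{teo: main}, $S$ belongs to a finite list.

If $n<2m$, then $R'$ also belongs to a finite list, by Corollary~\ref{coro: fixed}. If $n\geq2m$, then $n>k+1$. By Proposition~\ref{prop: thin} and Lemma~\ref{lem: thin value}, $R'$ is isomorphic to $R_n(\lambda',\mu')$ for some $(\lambda',\mu')$ in the set $\mathcal C$ of Proposition~\ref{prop: families}. That proposition gives $R'\cong R_n(\lambda_0,\mu_0)$ with $(\lambda_0,\mu_0)$ in the finite set $\mathcal C_0$, and the proof is complete.
\end{proof}

\begin{thebibliography}{KTW04}

\bibitem[BZ90]{BZ}
A.~D. Berenstein and A.~V. Zelevinsky.
When is the multiplicity of a weight equal to 1?
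\emph{Funct. Anal. Appl.}, 24:259--269, 1990.

\bibitem[DM06]{DLM}
J.~A. De~Loera and T.~B. McAllister.
On the computation of Clebsch--Gordan coefficients and the dilation effect.
\emph{Experiment. Math.}, 15:7--19, 2006.

\bibitem[FH91]{FH}
W.~Fulton and J.~Harris.
\emph{Representation Theory: A First Course}.
Springer, 1991.

\bibitem[GG]{GG}
S.~Gao and Y.~Gao.
Degrees of the stretched Kostka quasi-polynomials.
Preprint.

\bibitem[GPS26]{GPS}
A.~Garber, I.~Pak, and Z.~Slonim.
On stretched Kostka polynomials.
arXiv:2611.18973, 2026.

\bibitem[How07]{How}
B.~J. Howard.
Matroids and geometric invariant theory of torus actions on flag spaces.
\emph{J. Algebra}, 312:527--541, 2007.

\bibitem[Hum72]{Hum}
J.~E. Humphreys.
\emph{Introduction to Lie Algebras and Representation Theory}.
Springer, 1972.

\bibitem[Ike16]{Ike}
C.~Ikenmeyer.
Small Littlewood--Richardson coefficients.
\emph{J. Algebraic Combin.}, 44:1--29, 2016.

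\bibitem[KT87]{KT}
K.~Koike and I.~Terada.
Young-diagrammatic methods for the representation theory of the classical groups of type $B_n$, $C_n$, $D_n$.
\emph{J. Algebra}, 107:466--511, 1987.

\bibitem[KTT04]{KTT}
R.~C. King, C.~Tollu, and F.~Toumazet.
Stretched Littlewood--Richardson and Kostka coefficients.
In \emph{Symmetry in Physics}, CRM Proc. Lecture Notes 34, pages 99--112. Amer. Math. Soc., 2004.

\bibitem[KTW04]{KTW}
A.~Knutson, T.~Tao, and C.~Woodward.
The honeycomb model of $GL_n(\CC)$ tensor products II: Puzzles determine facets of the Littlewood--Richardson cone.
\emph{J. Amer. Math. Soc.}, 17:19--48, 2004.

\bibitem[McA08]{McA}
T.~B. McAllister.
Degrees of stretched Kostka coefficients.
\emph{J. Algebraic Combin.}, 27:263--273, 2008.

\bibitem[SS16]{SS}
S.~V Sam and A.~Snowden.
Proof of Stembridge's conjecture on stability of Kronecker coefficients.
\emph{J. Algebraic Combin.}, 43:1--10, 2016.

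\bibitem[Ste98]{Ste}
J.~R. Stembridge.
The partial order of dominant weights.
\emph{Adv. Math.}, 136:340--364, 1998.

\end{thebibliography}

\end{document}
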